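\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Disjoint sections and the 1-handles of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yasui proved that the elliptic surface $E(n)_{p,q}$ needs no $1$-handles when $(p,q)=(2,3),(2,5),(3,4),(4,5)$.
We give a short proof, without Kirby diagrams, which works for every $n\geq 1$ and all coprime $p,q$ with $\min\{p,q\}\leq 9$.
When $p+q\leq 9$, the same argument also removes the $3$-handles.
\end{abstract}

\maketitle

\section{Introduction}

An exotic $S^4$ or $\mathbf{CP}^2$, should one exist, cannot be built from handles of even index alone. This is one motivation for Problem~4.18 of Kirby's list \cite{Ki}, which asks whether the $1$-handles, or even the $1$- and $3$-handles, of a closed simply connected smooth $4$-manifold can always be eliminated. The elliptic surfaces $E(n)_{p,q}$, with $n\geq1$ and $p,q\geq 2$ coprime, were long regarded as likely counterexamples. Harer, Kas and Kirby \cite{HKK} expected $E(1)_{2,3}$ to need handles of both odd indices, and Gompf \cite{G} suggested that every $E(n)_{p,q}$ needs at least one handle of odd index.

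Akbulut \cite{Ak} eliminated the $1$- and $3$-handles of $E(1)_{2,3}$. Yasui \cite{Y} eliminated the $1$-handles of $E(n)_{p,q}$ for all $n$ and $(p,q)=(2,3)$, $(2,5)$, $(3,4)$, $(4,5)$. Kusuda \cite{Ku} did so for $(5,6)$, $(6,7)$, $(7,8)$, $(8,9)$ when $n\geq 4,5,9,24$ respectively. Tange \cite{T} did so for $\min\{p,q\}\leq4$ and all $n$, and for $\min\{p,q\}\leq 9$ and $n=1$. Monden and Yabuguchi \cite{MY} eliminated the $1$- and $3$-handles of $E(1)_{2,q}$; see also \cite{LY} for related results on knot surgery.

In this paper we give a short proof of Yasui's theorem, including its count of handles, in the following stronger form.

\begin{theorem}\label{th:main}
Let $n\geq1$, and let $p,q\geq 2$ be coprime integers with $\min\{p,q\}\leq 9$. Then $E(n)_{p,q}$ has a handle decomposition with one $0$-handle, no $1$-handles, $12n$ $2$-handles, two $3$-handles and one $4$-handle.
\end{theorem}

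Like Yasui, we start from the decomposition of an elliptic surface into two copies of $D^2\times T^2$ and $12n$ $2$-handles (\cite{HKK}, \cite{GS}). In \cite{Y}, a $2$-handle coming from a logarithmic transformation carries extra twists, and most of the work is to remove them by handle slides. Tange's proof \cite{T} is the closest to ours. It expresses the two logarithmic transformations through a torus knot exterior, and then slides over chains of $(-2)$-framed handles to unlink up to four copies of the $2$-handle of a section. Our observation is that there is nothing to untwist or unlink if one begins with \emph{disjoint} sections, and a pencil of cubics supplies nine of them. The two cancelling $2$-handles are then attached along coordinate circles of a $3$-torus. No diagrams, rational blow-downs or case distinctions are needed.

Section~\ref{sec:review} recalls standard material, and Section~\ref{sec:proof} contains the proof. In Section~\ref{sec:remarks} we remove the $3$-handles as well when $p+q\leq 9$. This covers Yasui's four pairs and appears to be new for $n\geq2$.

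\section{Elliptic fibrations}\label{sec:review}

We write $S^1=\mathbf{R}/\mathbf{Z}=\partial D^2$, and $t_c$ denotes the right-handed Dehn twist along a curve $c$.

Consider a Lefschetz fibration over a disk and a simple closed curve $c$ in a fiber of its boundary. A \emph{Lefschetz handle} along $c$ is a $2$-handle attached along $c$ with framing one less than the framing given by the fiber. Attaching it adds a critical point with vanishing cycle $c$. The boundary changes only near $c$: it is cut along the fiber containing $c$ and reglued by $t_c$ (\cite{Ka2}, \cite[Section 8.2]{GS}).

A \emph{logarithmic transformation} removes a neighborhood $D^2\times T^2$ of a regular fiber and glues in a new copy of $D^2\times T^2$. Its \emph{multiplicity} is the absolute value of the degree with which a meridian $\partial D^2\times\{\mathrm{pt}\}$ of the new copy projects to the base circle. The notation $E(n)$ and $E(n)_{p,q}$ rests on the following classical results.

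\begin{theorem}[{see \cite[Sections 3.3, 8.1 and 8.3]{GS}}]\label{th:classical}
Let $n\geq 1$.
\begin{enumerate}
\item[(1)] \textup{(Kas \cite{Ka1}, Moishezon \cite{Mo})} Up to isomorphism there is exactly one genus one Lefschetz fibration over $S^2$ with $12n$ singular fibers, each having a single nonseparating vanishing cycle. Its total space is $E(n)$.
\item[(2)] \textup{(Gompf \cite{G})} The result $E(n)_{p,q}$ of logarithmic transformations of multiplicities $p$ and $q$ on two regular fibers of $E(n)$ depends, up to diffeomorphism, only on $n$ and $\{p,q\}$.
\end{enumerate}
\end{theorem}

The next lemma is also well known. Korkmaz and Ozbagci \cite{KO} give an explicit version.

\begin{lemma}\label{lem:nine}
Let $P\subset T^2$ consist of at most nine points. There are nonseparating simple closed curves $c_1,\dots,c_{12}$ in $T^2-P$ such that $t_{c_{12}}\circ\dots\circ t_{c_1}$ is isotopic to the identity relative to $P$.
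\end{lemma}

\begin{proof}
The pencil of plane cubics spanned by $z_0^3+z_1^3+z_2^3$ and $z_0z_1z_2$ has nine base points, and its singular members are four triangles. Blowing up the base points gives a genus one Lefschetz fibration over $S^2$ with twelve critical points and nonseparating vanishing cycles. The exceptional spheres are disjoint sections. Keep $|P|$ of them, identify a regular fiber with $T^2$ so that they meet it in $P$, and choose parallel transport to preserve them. The vanishing cycles then miss $P$. The product of their twists is the monodromy, relative to $P$, of a loop enclosing all critical values. This loop bounds a disk of regular values on its other side, so the monodromy is trivial relative to $P$.
\end{proof}

\section{Proof}\label{sec:proof}

Let $Y=S^1\times T^2$, with coordinates $(\theta,x,y)$ and fibers $F_\theta=\{\theta\}\times T^2$. We first show that a closed braid in $Y$ with at most nine strands passes all the singular fibers of $E(n)$ unchanged.

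\begin{proposition}\label{prop:braid}
Let $L\subset Y$ be a link which is transverse to the fibers and meets each of them in at most nine points. Let $c\subset F_0-L$ be a nonseparating simple closed curve. For each $n\geq1$ there is a cobordism $C$ from $Y$ to $Y$ with the following properties.
\begin{enumerate}
\item[(a)] $C$ is obtained from $Y\times[0,1]$ by attaching $12n$ $2$-handles along disjoint curves in $(Y-L)\times\{1\}$, one of which is $c$.
\item[(b)] The identification of the upper boundary of $C$ with $Y$ takes $L\times\{1\}$ to $L$ by the identity.
\item[(c)] Capping both ends of $C$ with $D^2\times T^2$, by the identity of $Y$, gives $E(n)$, and the caps are neighborhoods of regular fibers.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $L$ is transverse to the fibers, we can trivialize $Y$ over a short interval $J=[-\varepsilon,\varepsilon]$ so that $L$ becomes $J\times P$, where $|P|\leq 9$. Repeat the sequence of Lemma~\ref{lem:nine} $n$ times to get curves $c_1,\dots,c_{N}$, where $N=12n$. Any two nonseparating curves in $T^2-P$ are related by an orientation-preserving diffeomorphism of $(T^2,P)$, so we may assume that $c_1=c$. Choose $0=\theta_1<\dots<\theta_N<\varepsilon$, and form $C$ by attaching Lefschetz handles along the curves $\{\theta_i\}\times c_i$. This gives (a).

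The upper boundary of $C$ is $Y$, cut along each $F_{\theta_i}$ and reglued by $t_{c_i}$. Put $\varphi_i=t_{c_i}\circ\dots\circ t_{c_1}$. Map the upper boundary to $Y$, fiber by fiber, using
\begin{itemize}
\item the identity outside $[0,\varepsilon]$,
\item $\varphi_i^{-1}$ over $[\theta_i,\theta_{i+1}]$ for $1\leq i<N$,
\item an isotopy relative to $P$ from $\varphi_N^{-1}$ to the identity over $[\theta_N,\varepsilon]$.
\end{itemize}
These maps agree across the cuts and fix $P$. They therefore define a fiber-preserving diffeomorphism satisfying (b). Capping off gives a genus one Lefschetz fibration over $S^2$ with vanishing cycles $c_1,\dots,c_N$, so (c) follows from Theorem~\ref{th:classical}(1).
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $\alpha=S^1\times\{\mathrm{pt}\}$ and $\beta=\{\mathrm{pt}\}\times S^1$ in $T^2$, let $\Delta\subset T^2-(\alpha\cup\beta)$ be a disk, and let $u_1,u_2\in\partial D^2$ be distinct. Attaching $2$-handles to $D^2\times(T^2-\operatorname{int}\Delta)$ along $\{u_1\}\times\alpha$ and $\{u_2\}\times\beta$, with any framings, gives a $4$-ball.
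\end{lemma}

\begin{proof}
The surface $T^2-\operatorname{int}\Delta$ is a disk with two bands, one following $\alpha$ and one following $\beta$. Its product with $D^2$ is thus a $0$-handle with two $1$-handles. Each attaching circle runs exactly once over its own $1$-handle and misses the other, so both pairs cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $q\leq 9$. Choose integers $a,b$ with $pb-qa=1$. Then the equations
\[
\theta=pu+qv,\qquad x=au+bv
\]
define new coordinates $(u,v,y)$ on the $3$-torus $Y$. By a \emph{$u$-circle} we mean a circle on which $v$ and $y$ are constant, and similarly for the other two coordinates. Using $(u,v,y)$, regard $Y$ as the boundary of each of
\[
A=D^2\times S^1\times S^1,\qquad B=S^1\times D^2\times S^1 .
\]
The meridians of $A$ are the $u$-circles, on which $\theta$ has degree $p$. The meridians of $B$ are the $v$-circles, on which $\theta$ has degree $q$.

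Let $m$ be a $v$-circle, and let $c\subset F_0$ be a $y$-circle disjoint from $m$. The circle $m$ meets each fiber transversely in $q\leq9$ points, so Proposition~\ref{prop:braid} applies to $L=m$ and $c$. Glue $A$ to the lower end of the resulting cobordism $C$, and $B$ to the upper end. By (c) and Theorem~\ref{th:classical}(2),
\[
A\cup C\cup B\cong E(n)_{p,q}.
\]

In $\partial A=\partial D^2\times T^2$ we have $m=\{u_1\}\times\alpha$ and $c=\{u_2\}\times\beta$ as in Lemma~\ref{lem:cancel}, with $u_1\neq u_2$ because $m\cap c=\emptyset$. Choose a disk $\Delta$ as in that lemma and put $A_0=D^2\times(T^2-\operatorname{int}\Delta)$. Starting from $A_0$, we build $A\cup C\cup B$ by attaching
\begin{itemize}
\item the $2$-handle $D^2\times\Delta$, which completes $A$;
\item the $12n$ $2$-handles of $C$, one of them along $c$;
\item the handles of $B\cong D^2\times T^2$ turned upside down, namely a $2$-handle along the meridian $m$, two $3$-handles and a $4$-handle.
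\end{itemize}
By (a) and (b), the $2$-handle of $B$ is attached along the original circle $m\subset\partial A$, away from the handles of $C$. Moreover $m$ and $c$ both miss $D^2\times\Delta$. We may therefore attach the handles along $m$ and $c$ first. By Lemma~\ref{lem:cancel} they turn $A_0$ into a $4$-ball, which we take as the $0$-handle. There remain $12n$ $2$-handles, two $3$-handles and one $4$-handle.
\end{proof}

\section{Further remarks}\label{sec:remarks}

Theorem~\ref{th:main} is now proved. Since $A$ and $B$ play symmetric roles, we can also cancel from both ends at once, provided that there are enough sections for both meridians. Dual decompositions are used to remove $3$-handles in \cite{Ak} and \cite{MY} as well.

\begin{theorem}\label{th:both}
Let $n\geq1$, and let $p,q\geq2$ be coprime integers with $p+q\leq9$. Then $E(n)_{p,q}$ has a handle decomposition with one $0$-handle, $12n-2$ $2$-handles, one $4$-handle and no other handles.
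\end{theorem}

\begin{proof}
Keep $A$ and $B$ as above. Take a $v$-circle $m$ and a $u$-circle $m'$ in general position, so that they are disjoint and $L=m\cup m'$ meets $F_0$ in a set $P$ of $p+q$ points with distinct $x$-coordinates.

In Lemma~\ref{lem:nine} we may take $c_1$ and $c_2$ to be the vanishing cycles of two nodes of one triangle. They are then disjoint and cut the torus into two annuli. Choose two $y$-circles $c,c'\subset F_0-P$ whose complementary annuli contain the same numbers of points of $P$ as these do. After conjugating by an orientation-preserving diffeomorphism of $(T^2,P)$, we have $c_1=c$ and $c_2=c'$. Construct $C$ as in Proposition~\ref{prop:braid}, but with $\theta_1=\theta_2=0$, which is possible because $c\cap c'=\emptyset$. As before, $A\cup C\cup B\cong E(n)_{p,q}$.

Let $h_{m'}\subset A$ and $h_m\subset B$ be thin product neighborhoods of the meridian disks bounded by $m'$ and $m$. Let $A_0$ and $B_0$ be their closed complements in $A$ and $B$, and let $h_c,h_{c'}$ be the handles of $C$ along $c,c'$. The region between $A_0$ and $B_0$ consists of $12n+2$ $2$-handles: the handle $h_{m'}$ with belt circle $m'$, the handles of $C$, and the handle $h_m$ with attaching circle $m$. By (a) and (b), the circles $m$, $m'$ and the attaching circles of $C$ are pairwise disjoint in $\partial A$. Hence these handles can be attached in any order. Attach $h_m,h_c$ first and $h_{m'},h_{c'}$ last.

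By Lemma~\ref{lem:cancel}, $A_0\cup h_m\cup h_c$ is a $4$-ball. Seen from $B_0$, the handles $h_{m'}$ and $h_{c'}$ are attached along their belt circles. By (b), the first of these is the $u$-circle $m'\subset\partial B$. For the second, push $c'$ into a fiber $F_{-\delta}$ with $\delta>0$ small. The push-off represents the fiber framing, so it meets the surgery curve once. It is therefore isotopic to the belt circle of $h_{c'}$ within the solid torus glued in by the surgery, which misses $L$. The identification of the upper boundary with $Y$ is the identity on $F_{-\delta}$, so the push-off is a $y$-circle in $\partial B$. Lemma~\ref{lem:cancel}, with $u$ and $v$ exchanged, now shows that $B_0\cup h_{m'}\cup h_{c'}$ is a $4$-ball. Between the two balls lie the other $12n-2$ $2$-handles.
\end{proof}

\begin{remark}
The number nine enters only through Lemma~\ref{lem:nine}. Shioda's elliptic modular surfaces of levels $4$ and $5$ \cite{Sh} are fibered over $S^2$. The first has six fibers of type $I_4$ and $16$ disjoint sections, and the second has twelve fibers of type $I_5$ and $25$ disjoint sections. They give versions of Lemma~\ref{lem:nine} for $|P|\leq 16$ with $24$ and with $60$ curves, the first two of which may be taken disjoint. Concatenating these sequences shows that, for $n\neq1,3$, Theorems~\ref{th:main} and~\ref{th:both} remain true with $9$ replaced by $16$.
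\end{remark}

\begin{remark}
Our argument does not cover all triples $(n,p,q)$. In particular, it leaves open Tange's question \cite{T} of whether $E(1)_{10,11}$ can be built without $1$-handles.
\end{remark}

\end{document}
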